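\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conc}{{}^\frown}
\newcommand{\lh}{\text{lh}}
\newcommand{\ult}{\text{Ult}}
\newcommand{\crit}{\text{crit}}
\newcommand{\pred}{\text{-pred}}
\newcommand{\id}{\text{id}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\is}{\trianglelefteq}
\newcommand{\ihat}{\hat{\imath}}
\newcommand{\itS}{\mathcal{S}}
\newcommand{\itT}{\mathcal{T}}
\newcommand{\itU}{\mathcal{U}}
\newcommand{\itW}{\mathcal{W}}
\newcommand{\itX}{\mathcal{X}}
\newcommand{\bM}{\mathcal{M}}
\newcommand{\bN}{\mathcal{N}}
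\newcommand{\bP}{\mathcal{P}}
\newcommand{\bQ}{\mathcal{Q}}
\newcommand{\bR}{\mathcal{R}}

\title{Inflation condensation without strong hull condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A \textit{tree embedding} maps one normal iteration tree into another, and
lets the second tree use extra extenders in between the images of those of
the first. An iteration strategy $\Sigma$ has \textit{strong hull
condensation} if every tree that embeds into a tree by $\Sigma$ is itself by
$\Sigma$. This property is due to Steel, and is among the axioms for mouse
pairs in \cite{nitcis}. Siskind and Steel \cite{fullnorm} deduce from those
axioms, under $\mathsf{AD}^+$, that stacks can be fully normalized.

Independently of Steel, Schlutzenberg \cite{farmer} isolated
\textit{inflation condensation}. It makes the same demand, but only of the
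tree embeddings that arise when a tree is inflated, that is, when each of its
extenders is copied at the first opportunity.\footnote{According to
\cite{farmer}, Jensen arrived at a similar notion at about the same time.}
Inflation condensation suffices to extend a strategy for normal trees to one
for transfinite stacks. Two further theorems of \cite{farmer} assume more.
The extension of strategies to generic extensions uses strong hull
condensation, and pullback consistency of the strategy for stacks uses a
slight strengthening of it. For a countable premouse, \cite{farmer} shows that
if some strategy has one of the two properties, then some strategy has the
other. Whether the properties themselves are equivalent is left open in the
introduction to that paper.

We show that they are not. Theorem \ref{main} gives a countable premouse and
an $(\omega_1+1)$-strategy for it that has inflation condensation, and also
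the older \textit{hull condensation} of Sargsyan \cite{sargsyan}, but does not
have strong hull condensation. The strategy for stacks derived from it is not
pullback consistent, so inflation condensation is not enough for that theorem
of \cite{farmer} either. We also show that hull condensation does not imply
inflation condensation. Our hypothesis is the existence of the analogue of
$M_\omega^\#$ in which the number of Woodin cardinals is the least measurable
cardinal.\footnote{Some hypothesis involving Woodin cardinals is unavoidable,
since in their absence iteration strategies are unique. We do not claim that
ours is optimal.}

Here is an outline of the argument. Let $D_0$ be the least measure of $M_0$,
and let $M_0 \to M_1 \to M_2$ be the first two steps in its iteration, with
measures $D_0,D_1$ and critical points $\kappa_0 < \kappa_1$. If a tree begins
with $D_0$, then an inflation must copy that extender at once, whereas a
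general tree embedding may send it to $D_1$. We use this to turn any strategy
$\Gamma$ for $M_2$ with strong hull condensation into a strategy for $M_0$
with inflation condensation. The new strategy can have strong hull
condensation only if $\Gamma$ treats $\kappa_0$ and $\kappa_1$ alike. Now if
$M_0$ has $\kappa_0$ Woodin cardinals, then each of $\kappa_0$ and $\kappa_1$
indexes a Woodin cardinal of $M_2$. So it remains to find a $\Gamma$ that is
correct at the lower of these two cardinals and incorrect at the upper one.

The first half rests on an idea from \cite{fullnorm}: a tree embedding behaves
like an ultrapower map, so that its first extra extender can be split off as a
factor. Lemma \ref{factor} is the form of Siskind's Factor Lemma that we need.
The second half uses the commutation of two ultrapowers that underlies the
one-step normalization of \cite{fullnorm}, now to move an embedding from the
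lower Woodin cardinal to the upper one. That embedding comes from the failure
of the Dodd-Jensen property for unsound mice, which is known.\footnote{The
failure is mentioned in the introduction to \cite{fullnorm}. The argument we
give for it in Lemma \ref{below} is a variant of Woodin's proof that $M_1$
does not contain its own iteration strategy; see \cite{sile}.}

Section 1 recalls tree embeddings and the three condensation properties.
Section 2 builds the strategy for $M_0$ from $\Gamma$. Section 3 constructs
$\Gamma$, and section 4 puts the two parts together.

We work in $\mathsf{ZFC}$. Premice have $\lambda$-indexing, as in \cite{zeman}
and \cite{farmer}. A \textit{tree} is a $0$-maximal iteration tree, and an
unqualified \textit{strategy} is a $(0,\omega_1+1)$-strategy. We write
$\pi\itT$ for the copy of $\itT$ under $\pi$, and $\Gamma^\pi$ for the pullback
of $\Gamma$. For other background see \cite{outline}.

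\section{Tree embeddings and condensation}

\subsection{Tree embeddings}

We use the notation of \cite{fullnorm}, but allow the two trees to have
different base models.

\begin{definition}\label{embdef}
Let $\pi \colon P \to Q$ be nearly elementary, and let $\itT$ and $\itX$ be
trees on $P$ and $Q$ respectively. A \textit{$\pi$-embedding} of $\itT$ into
$\itX$ is a system $\langle v,u,s_\xi,t_\xi\rangle$ with the following
properties.
\begin{enumerate}
\item $v(\xi) = \sup\{u(\eta)+1 \mid \eta<\xi\}$ for $\xi<\lh(\itT)$, and $v$
preserves the tree order. If $\xi+1<\lh(\itT)$, then $v(\xi) \le_\itX u(\xi)$.
\item $s_0=\pi$, and each $s_\xi \colon M^\itT_\xi \to M^\itX_{v(\xi)}$ is
nearly elementary. These maps commute with the branch embeddings.
\item If $\xi+1<\lh(\itT)$, then
$t_\xi = \ihat^\itX_{v(\xi),u(\xi)}\circ s_\xi$ is defined on
$M_\xi^\itT|\lh(E_\xi^\itT)$, and $t_\xi(E^\itT_\xi) = E^\itX_{u(\xi)}$.
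\item If $\eta = \itT\pred(\xi+1)$ and $\eta^* = \itX\pred(u(\xi)+1)$, then
$\eta^* \in [v(\eta),u(\eta)]_\itX$, and $s_{\xi+1}$ is the map that the Shift
Lemma produces from $t_\xi$ and $\ihat^\itX_{v(\eta),\eta^*}\circ s_\eta$.
\end{enumerate}
A \textit{tree embedding} is a $\pi$-embedding with $P=Q$ and $\pi=\id$.
\end{definition}

A tree embedding can be continued whenever the target uses an image of the
next extender. This is the one-step copy extension of \cite[\S 4]{farmer}; see
also \cite[Proposition 8.2.1]{nitcis}.

\begin{lemma}\label{extend}
Suppose that we have a tree embedding of $\itT\restrict\xi+1$ into $\itX$, that
$v(\xi)\le_\itX\alpha$, and that $\ihat^\itX_{v(\xi),\alpha}\circ s_\xi$ is
defined on $M_\xi^\itT|\lh(E_\xi^\itT)$ and sends $E^\itT_\xi$ to
$E^\itX_\alpha$. Then setting $u(\xi)=\alpha$ extends it to a tree embedding of
$\itT\restrict\xi+2$. In particular, $M^\itT_{\xi+1}$ is wellfounded.
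\end{lemma}

\subsection{Factoring through a copy}

\begin{lemma}[Factor Lemma]\label{factor}
If there is a $\pi$-embedding of $\itT$ into $\itX$, then the models of
$\pi\itT$ are wellfounded, and there is a tree embedding of $\pi\itT$ into
$\itX$ with the same $u$ and $v$.
\end{lemma}

\begin{proof}
Let $\langle v,u,s_\xi,t_\xi\rangle$ be the $\pi$-embedding, and let
$\pi_\xi\colon M_\xi^\itT\to M_\xi^{\pi\itT}$ be the copy maps. We define the
$s$-maps $s^*_\xi$ of the new embedding by induction, so that
\[ s_\xi = s^*_\xi\circ\pi_\xi. \]
Let $s^*_0=\id$. Given $s^*_\xi$, let
$t^*_\xi = \ihat^\itX_{v(\xi),u(\xi)}\circ s^*_\xi$. Then
\[ t^*_\xi(E_\xi^{\pi\itT}) = t^*_\xi(\pi_\xi(E_\xi^\itT))
   = t_\xi(E^\itT_\xi) = E^\itX_{u(\xi)}, \]
so Lemma \ref{extend} provides $s^*_{\xi+1}$. Let $\eta$ and $\eta^*$ be as in
\ref{embdef}(4). Both $s_{\xi+1}$ and $s^*_{\xi+1}\circ\pi_{\xi+1}$ send
$[a,f]$ to
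$[t_\xi(a),\ihat^\itX_{v(\eta),\eta^*}\circ s_\eta(f)]$, and so they are equal.

At a limit $\gamma$, the map $v$ sends $[0,\gamma)_\itT$ cofinally into
$[0,v(\gamma))_\itX$. The earlier $s^*_\xi$ commute with the branch embeddings,
and we let $s^*_\gamma$ be their limit. The displayed equation passes to this
limit.
\end{proof}

\subsection{Three condensation properties}

\begin{definition}
A strategy $\Sigma$ \textit{condenses under} a tree embedding of $\itT$ into
$\itX$ iff $\itT$ is by $\Sigma$ whenever $\itX$ is. It has \textit{strong
hull condensation} iff it condenses under all tree embeddings.
\end{definition}

\begin{corollary}\label{pullback}
Let $\pi\colon P\to Q$ be nearly elementary, and let $\Gamma$ be a strategy for
$Q$ with strong hull condensation.
\begin{itemize}
\item[(a)] If $\itX$ is by $\Gamma$ and there is a $\pi$-embedding of $\itT$
into $\itX$, then $\itT$ is by $\Gamma^\pi$.
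\item[(b)] $\Gamma^\pi$ has strong hull condensation.
\end{itemize}
\end{corollary}

\begin{proof}
In (a), $\pi\itT$ is by $\Gamma$, by Lemma \ref{factor}. For (b), suppose that
$\itT$ embeds into a tree $\itX$ by $\Gamma^\pi$. Composing with the copy maps
from $\itX$ to $\pi\itX$ gives a $\pi$-embedding of $\itT$ into $\pi\itX$. Now
apply (a).
\end{proof}

\textit{Hull condensation} is condensation under the hull embeddings of
\cite{sargsyan}. These are tree embeddings of a special kind, and all we need to
know about them is that they have $u(0)=0$ and $u(\xi+1)=v(\xi+1)$.

Next we recall from \cite[\S 4]{farmer} what it means for $\itX$ to be an
\textit{inflation} of $\itT$. There is a set $C$ of nodes of $\itX$, closed
downward under $\le_\itX$. Each $\alpha\in C$ carries an ordinal $f(\alpha)$
and a tree embedding $\Pi_\alpha$ of $\itT\restrict f(\alpha)+1$ into $\itX$,
with $v(f(\alpha))\le_\itX\alpha$. If $f(\alpha)+1<\lh(\itT)$, then
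$E^\itT_{f(\alpha)}$ has an image $G_\alpha$ on the sequence of
$M_\alpha^\itX$. These objects obey the following rules.
\begin{itemize}
\item[(I1)] $0\in C$, $f(0)=0$, and $\Pi_0$ is trivial.
\item[(I2)] If $G_\alpha$ is defined and $\alpha+1<\lh(\itX)$, then
$\lh(E_\alpha^\itX)\le\lh(G_\alpha)$.
\item[(I3)] If $E^\itX_\alpha=G_\alpha$, then $\alpha+1\in C$ and
$f(\alpha+1)=f(\alpha)+1$, and $\Pi_{\alpha+1}$ extends $\Pi_\alpha$ by setting
$u(f(\alpha))=\alpha$.
\item[(I4)] Otherwise, let $\eta=\itX\pred(\alpha+1)$. If $\alpha+1\in C$, then
$f(\alpha+1)=f(\eta)$, and $\Pi_{\alpha+1}$ has the same $u$-map on $f(\eta)$ as
$\Pi_\eta$ does. If $G_\eta$ is defined and $\itX$ drops at $\alpha+1$ to a
proper initial segment of $M_\eta^\itX|\lh(G_\eta)$, then $\alpha+1\notin C$.
\item[(I5)] For $\alpha\in C$ a limit, $\Pi_\alpha$ is the limit of the
$\Pi_\beta$ for $\beta<_\itX\alpha$.
\end{itemize}
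Suppose that $\itX$ has limit length, that $b\subseteq C$ is a cofinal
wellfounded branch, and that $f``b$ has no largest element. Let
$\eta=\sup f``b$. Then $c=f``b$ is a cofinal branch of $\itT\restrict\eta$, and
the $\Pi_\alpha$ for $\alpha\in b$ converge to a tree embedding of
$(\itT\restrict\eta)\conc c$ into $\itX\conc b$. We call this an
\textit{inflation embedding}. The strategy $\Sigma$ has \textit{inflation
condensation} iff in this situation $c=\Sigma(\itT\restrict\eta)$ whenever
$\itT$ and $\itX\conc b$ are by $\Sigma$. So it suffices that $\Sigma$ condense
under inflation embeddings.

Our source of strategies with strong hull condensation is the following
theorem. Part (a) is the weak Dodd-Jensen lemma of Neeman and Steel
\cite{wdj}. Part (b) is proved in \cite[\S 4]{farmer}, where the implication is
credited to Steel.

\begin{theorem}\label{wdjthm}
Let $\bN$ be a countable premouse, let $\Omega$ be a
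$(0,\omega_1,\omega_1+1)^*$-strategy for $\bN$, and let
$\langle e_n\mid n<\omega\rangle$ enumerate $\bN$.
\begin{itemize}
\item[(a)] There are a countable stack $r$ by $\Omega$, an initial segment
$\bQ$ of its last model, and a near $0$-embedding $\pi\colon\bN\to\bQ$ such that
$\Omega_{r,\bQ}^\pi$ has the weak Dodd-Jensen property for this enumeration.
\item[(b)] A strategy for $\bN$ with the weak Dodd-Jensen property has strong
hull condensation.
\end{itemize}
\end{theorem}

\begin{remark}\label{wdjremark}
Suppose that $e_0$ is an ordinal, and that $\bN$ has no near $0$-embedding into
a dropping $\Omega$-iterate or into a proper initial segment of an
$\Omega$-iterate. Then in (a) we can have $\pi(e_0)\le j(e_0)$, where $j$ is the
iteration map of $r$. Indeed, the construction of \cite{wdj} then starts from
the identity, lowers the image of $e_0$ finitely many times, and afterwards
moves that image only by iteration maps.
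\end{remark}

\section{Splicing along the least measure}

In this section $M_0$ is a countable iterable passive premouse that satisfies
$\mathsf{ZFC}^-$ and has a total extender on its sequence. Let $D_0$ be the
first such extender. It is a normal measure. For $l<\omega$ let
\[ M_{l+1}=\ult(M_l,D_l),\qquad D_{l+1}=i_l(D_l),\qquad \kappa_l=\crit(D_l), \]
where $i_l\colon M_l\to M_{l+1}$ is the ultrapower map. We write $i_{l,m}$ for
the compositions of these maps. Thus $\lambda(D_l)=\kappa_{l+1}$ is the least
critical point of a total extender on the sequence of $M_{l+1}$, and
$M_l||\lh(D_l)=M_{l+1}|\lh(D_l)$.

\subsection{Trees that begin with the least measure}

\begin{lemma}\label{begin}
Let $\itX$ be a tree on $M_0$ whose first $l$ extenders are
$D_0,\dots,D_{l-1}$.
\begin{itemize}
\item[(a)] $l\le_\itX\alpha$ for all nodes $\alpha\ge l$. So
$\itX=\langle D_0,\dots,D_{l-1}\rangle\conc\itX'$ for a tree $\itX'$ on $M_l$.
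\item[(b)] If $\lh(E_l^\itX)<\lh(D_l)$ and $\itX\pred(\beta+1)=l$, then
$E_\beta^\itX$ is applied to a proper initial segment of $M_l|\lh(D_l)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use a standard consequence of the initial segment condition. If
$\alpha<\beta$ and $\mu=\crit(E^\itX_\beta)<\lambda(E^\itX_\alpha)$, then
$M_\alpha^\itX||\lh(E_\alpha^\itX)$ has on its sequence a total extender with
critical point $\mu$.

If (a) fails, then this applies to some $\alpha<l$. We get a total extender on
the sequence of $M_{\alpha+1}$ whose critical point is less than
$\kappa_{\alpha+1}$, and there is none.

Suppose that (b) fails, and let $\mu=\crit(E_\beta^\itX)$. Then no level of
$M_l$ with height in $[\lh(E_l^\itX),\lh(D_l))$ projects to $\mu$. Since
$\kappa_{l+1}$ is the largest cardinal of $M_l||\lh(D_l)$, it follows that
$\mu<\kappa_{l+1}$. There is an extender with critical point $\mu$ that is on
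the sequence of $M_l|\lh(E^\itX_l)$ and total over it: take $E_l^\itX$ if
$\beta=l$, and use the fact above if $\beta>l$. This extender is total over
$M_{l+1}$, and we have the same contradiction.
\end{proof}

\begin{lemma}\label{shift}
Let $\itS$ be a tree on $M_l$ with $\lh(E_0^\itS)\ge\lh(D_l)$, and suppose that
the models of $i_l\itS$ are wellfounded. Then
$\itX=\langle D_l\rangle\conc i_l\itS$ is a tree on $M_l$, and there is a tree
embedding of $\itS$ into $\itX$ with $u(\xi)=1+\xi$.
\end{lemma}

\begin{proof}
The first extender of $i_l\itS$ is longer than $D_l$. By the proof of Lemma
\ref{begin}(a), no extender of $i_l\itS$ has critical point less than
$\lambda(D_l)$. So $\itX$ is normal. Let $v(0)=0$, $s_0=\id$ and $t_0=i_l$. For
$\xi>0$, let $v(\xi)=1+\xi$, and let $s_\xi=t_\xi$ be the copy map from
$M_\xi^\itS$ to $M_\xi^{i_l\itS}$. The clauses of Definition \ref{embdef} are
then the defining properties of the copying construction.
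\end{proof}

\subsection{The spliced strategy}

Fix $n<\omega$, and a strategy $\Gamma$ for $M_n$ with strong hull
condensation. For $\itT$ on $M_0$, let $m(\itT)$ be the largest $m\le n$ such
that $\itT$ begins with $D_0,\dots,D_{m-1}$. Let $\itT'$ be the rest of $\itT$,
which is a tree on $M_{m(\itT)}$ by Lemma \ref{begin}(a).

\begin{definition}
The \textit{splice} of $\Gamma$ is the strategy $\Gamma^\flat$ for $M_0$ given
by
\[ \itT\text{ is by }\Gamma^\flat \iff
   \itT'\text{ is by }\Gamma^{i_{m(\itT),n}}. \]
A tree embedding of $\itT$ into $\itX$ is \textit{anchored} iff $u(l)=l$ for all
$l<m(\itT)$.
\end{definition}

The value of $m(\itT)$ is settled before the first limit stage, so
$\Gamma^\flat$ is indeed a strategy.

\begin{lemma}\label{anchored}
$\Gamma^\flat$ condenses under anchored tree embeddings.
\end{lemma}

\begin{proof}
Let $\langle v,u,s_\xi,t_\xi\rangle$ be an anchored embedding of $\itT$ into
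$\itX$, where $\itX$ is by $\Gamma^\flat$. We may assume that $\itT$ is
infinite. Let $m=m(\itT)$ and $m'=m(\itX)$. Since the embedding is anchored,
$s_l=\id$ for $l\le m$, and $\itX$ begins with $D_0,\dots,D_{m-1}$. So
$v(m)=m\le m'$.

We claim that $u(m)\ge m'$. If instead $u(m)=l<m'$, then $t_m=i_{m,l}$, and
\[ i_{m,l}(E_m^\itT)=E_l^\itX=D_l=i_{m,l}(D_m). \]
So $E_m^\itT=D_m$. As $m<m'\le n$, this contradicts the definition of $m$.

By Lemma \ref{begin}(a), we now have $m'\le_\itX u(m)$, and also
$\itX\pred(u(\xi)+1)\ge m'$ for all $\xi\ge m$. Discard the part of the
embedding below $m$, and replace $v(m)$ by $m'$ and $s_m$ by $i_{m,m'}$. This
changes neither the maps $t_\xi$ nor the maps that occur in \ref{embdef}(4).
After renumbering the nodes, we have an $i_{m,m'}$-embedding of $\itT'$ into
$\itX'$.

The tree $\itX'$ is by $\Gamma^{i_{m',n}}$, which has strong hull condensation
by Corollary \ref{pullback}(b). By Corollary \ref{pullback}(a), $\itT'$ is by
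$(\Gamma^{i_{m',n}})^{i_{m,m'}}=\Gamma^{i_{m,n}}$. That is, $\itT$ is by
$\Gamma^\flat$.
\end{proof}

\begin{lemma}\label{areanchored}
Hull embeddings and inflation embeddings are anchored.
\end{lemma}

\begin{proof}
A hull embedding has $u(l)=l$ for all finite $l$.

Now let $\itX$ be an inflation of $\itT$, and suppose that a branch
$b\subseteq C$ gives rise to an inflation embedding. Let $m=m(\itT)$. We show by
induction on $l\le m$ that $\itX\restrict l+1=\itT\restrict l+1$, that $f(l)=l$,
and that $\Pi_l$ is the identity.

Suppose this holds at $l<m$. Then $G_l=D_l$, so $\lh(E_l^\itX)\le\lh(D_l)$ by
(I2). Assume that the inequality is strict. By Lemma \ref{begin}(a), $l\in b$.
Let $\beta+1$ be the next node of $b$. By Lemma \ref{begin}(b), $\itX$ drops at
$\beta+1$ to a proper initial segment of $M_l|\lh(G_l)$. If (I4) applies to
$\beta$, then $\beta+1\notin C$, a contradiction. But (I4) does apply. For a
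simple induction shows that no node above $l$ belongs to $C$: the first such
node would have to be an immediate $\itX$-successor $\gamma+1$ of $l$ with
$E_\gamma^\itX=G_\gamma$, and this requires $\gamma\in C$, hence $\gamma=l$,
whereas $E_l^\itX\neq G_l$. So $E_l^\itX=D_l$, and (I3) completes the induction
step.

Every node $\alpha\ge m$ satisfies $m\le_\itX\alpha$. So by (I3)--(I5) and
induction, each $\Pi_\alpha$ with $\alpha\in C$ and $\alpha\ge m$ has $u(l)=l$
for all $l<m$. The same is then true of their limit along $b$.
\end{proof}

The last two lemmas give

\begin{theorem}\label{splice}
$\Gamma^\flat$ has inflation condensation and hull condensation.
\end{theorem}

\section{Two copies of a Woodin cardinal}

\subsection{The mouse}

Call a premouse $\bP$ \textit{ample} iff it is active, and letting $\mu$ be the
critical point of its last extender, $\bP|\mu$ has a least measurable cardinal
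$\kappa$ and at least $\kappa$ many Woodin cardinals. Here both large cardinal
properties are to be witnessed by extenders on the sequence. We assume from now
on
\begin{quote}
$(\ast)$ There is a $(0,\omega_1,\omega_1+1)^*$-iterable ample premouse $\bM_0$
that has no ample proper initial segment, and is the $\Sigma_1$ hull of
$\emptyset$.
\end{quote}
So $\bM_0$ is a countable tame mouse. Fix a
$(0,\omega_1,\omega_1+1)^*$-strategy $\Omega$ for it. An \textit{iterate} will
mean the last model of a countable stack by $\Omega$ whose main branch does not
drop.

For an iterate $\bN$, let $\nu$ be the supremum of its first $\kappa$ Woodin
cardinals, where $\kappa$ is its least measurable, and let
\[ N=\bN|(\nu^+)^\bN. \]
We always use the corresponding italic letter for this initial segment. In
particular we have $M_0$, to which section 2 applies. The ultrapowers by $D_0$
and $D_1$ give iterates $\bM_1$ and $\bM_2$, whose initial segments are the
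$M_1$ and $M_2$ of that section. We write $i_0$ and $i_1$ also for the maps
between the larger models.

In $\bM_1$ the Woodin cardinals have order type at least $\kappa_1$. Let
$\delta^-$ be the supremum of the first $\kappa_0$ of them, and let $\delta$ be
the next one. A tree on $\bM_1$ or $M_1$ is \textit{in the window} iff its
extenders have critical points above $\delta^-$, and it is based on
$M_1|\delta$.

\begin{lemma}\label{basic}
Let $\bN$ be an iterate.
\begin{itemize}
\item[(a)] Let $r$ be a stack by $\Omega$ with last model $\bP$, and let
$\pi\colon\bN\to\bQ\is\bP$ be a near $0$-embedding. Then $r$ does not drop on
its main branch, $\bQ=\bP$, and $\pi$ maps $N$ elementarily into $P$.
\item[(b)] A strategy for $\bN$ induces a strategy for $N$. If the former has
strong hull condensation, then so does the latter.
\item[(c)] Any two strategies for $\bM_1$ agree on trees in the window.
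\end{itemize}
\end{lemma}

\begin{proof}
Near $0$-embeddings preserve ampleness in both directions, and they preserve
the property of having no ample proper initial segment. So no model of $r$ has
an ample proper initial segment, and no model reached by a drop is ample. Since
$\bQ$ is ample, (a) follows.

For (b), the height of $N$ is a successor cardinal of $\bN$. So an ultrapower of
$N$ by a total extender is an initial segment of the corresponding ultrapower of
$\bN$, and the same holds in iterates. Thus the trees on $N$ correspond to the
trees on $\bN$ that are based on $N$. By Lemma \ref{extend}, a tree embedding
between trees on $N$ yields one between the corresponding trees on $\bN$, with
the same $u$-map.

For (c), note that $\bM_1$ is the $\Sigma_1$ hull of $\{\kappa_0\}$, and that
$\kappa_0<\delta^-$. So each cofinal wellfounded branch of a tree in the window
has a $Q$-structure. By the usual comparison of $Q$-structures for tame mice
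\cite[\S 6]{outline}, at most one branch has an iterable $Q$-structure.
\end{proof}

There are two natural embeddings of $M_1$ into $M_2$. One is $i_1$. The other is
the copy map $k$ that arises when $\langle D_0\rangle$ is copied to
$\langle D_1\rangle$ under $i_0$. It is given by
\[ k\big(i_0(f)(\kappa_0)\big)=i_{0,2}(f)(\kappa_1). \]
So $i_1(\kappa_0)=\kappa_0$, while $k(\kappa_0)=\kappa_1$. It follows that
$i_1(\delta)$ and $k(\delta)$ are the Woodin cardinals of $M_2$ with indices
$\kappa_0$ and $\kappa_1$, and that
\begin{equation}\label{order}
i_1(\delta)<k(\delta^-).
\end{equation}
The next lemma says that $k$ is the ultrapower map of $M_1$ by $D_0$.

\begin{lemma}\label{commute}
Every element of $M_2$ has the form $k(g)(\kappa_0)$, for some function
$g\in M_1$ with domain $\kappa_0$.
\end{lemma}

\begin{proof}
Any element has the form $i_{0,2}(f)(\kappa_0,\kappa_1)$ with $f\in M_0$. Let
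$g(\alpha)=i_0(f)(\alpha,\kappa_0)$ for $\alpha<\kappa_0$. Since
$k\circ i_0=i_{0,2}$ and $k(\kappa_0)=\kappa_1$, this $g$ works.
\end{proof}

\subsection{An embedding below the iteration map}

Let $x$ be a real that codes $M_1$. We use Woodin's genericity
iteration.\footnote{See \cite[\S 7]{outline}, and \cite[\S 5]{farmer} for the
version with $\lambda$-indexing.} It gives a countable tree $\itW$ on $\bM_1$,
in the window and by the tail of $\Omega$, with the following properties. It has
a last model $\bR$, and its main branch does not drop. Letting
$j_\itW\colon\bM_1\to\bR$ be the iteration map, $x$ is generic over $\bR$ for a
partial order that has the $j_\itW(\delta)$-chain condition in $\bR$. We also
regard $\itW$ as a tree on $M_1$, with last model $R$.

\begin{lemma}\label{below}
There are an elementary $\tau\colon M_1\to R$ and an ordinal $\zeta<\delta$ such
that $\tau$ is the identity on $M_1|\delta^-$, and $\tau(\zeta)<j_\itW(\zeta)$.
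\end{lemma}

\begin{proof}
Let $\mu$ be the critical point of the last extender of $\bR$, and let
$W=(\bR|\mu)[x]$. This is a transitive model of $\mathsf{ZFC}$. It contains $R$,
it sees that $M_1$ is countable, and it satisfies that $j_\itW(\delta)$ is
regular and uncountable.

For $\zeta<\delta$, let $g(\zeta)$ be the least value of $\tau(\zeta)$, as $\tau$
ranges over the elementary embeddings of $M_1$ into $R$ that are the identity on
$M_1|\delta^-$. Since $j_\itW\restrict M_1$ is such an embedding,
$g(\zeta)\le j_\itW(\zeta)$. The existence of such a $\tau$ with a prescribed
value at $\zeta$ amounts to the illfoundedness of a tree of finite partial maps.
These trees belong to $W$, uniformly in $\zeta$ and the prescribed value. By the
absoluteness of wellfoundedness, $g\in W$.

The map $j_\itW$ is continuous at $\delta$, because $\delta$ is regular in
$\bM_1$ and $\itW$ is based on $M_1|\delta$. If $g=j_\itW\restrict\delta$, then
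$j_\itW(\delta)$ has countable cofinality in $W$, a contradiction. So
$g(\zeta)<j_\itW(\zeta)$ for some $\zeta$.
\end{proof}

Fix such $\tau$ and $\zeta$.

\subsection{Realizations}

\begin{definition}
A \textit{realization} is a triple $(r,h,\sigma)$ such that
\begin{enumerate}
\item $r$ is a countable stack by $\Omega$, whose last model $\bN$ is an
iterate,
\item $h\colon\bM_1\to\bN$ is a near $0$-embedding,
\item $\sigma\colon M_2\to N$ is elementary, and
\item $\sigma\circ i_1$ agrees with $h$ on $(M_1|\delta)\cup\{\delta\}$.
\end{enumerate}
A realization $(r',h',\sigma')$ \textit{improves} $(r,h,\sigma)$ iff $r'$
extends $r$ and
\[ \sigma'(k(\zeta))<j(\sigma(k(\zeta))), \]
where $j\colon\bN\to\bN'$ is the iteration map. A realization is
\textit{minimal} iff it has no improvement.
\end{definition}

A realization determines a strategy for $M_2$, namely the pullback
$\Omega_r^\sigma$. Clause (4) ensures that this strategy follows the lower copy
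of $\itW$. Minimality will ensure that it does not follow the upper one.

\begin{lemma}\label{lower}
If $(r,h,\sigma)$ is a realization, then $\itW$ is by
$(\Omega_r^\sigma)^{i_1}$.
\end{lemma}

\begin{proof}
The pullback $\Omega_r^h$ is a strategy for $\bM_1$. So $\itW$ is by
$\Omega_r^h$, by Lemma \ref{basic}(c). Since $\itW$ is based on $M_1|\delta$,
clause (4) implies that its copies under $h$ and under $\sigma\circ i_1$ are the
same.
\end{proof}

\begin{lemma}\label{upper}
If $(r,h,\sigma)$ is a minimal realization, then $\itW$ is not by
$(\Omega_r^\sigma)^k$.
\end{lemma}

\begin{proof}
Suppose that it is. Then the copy $(\sigma\circ k)\itW$, viewed as a tree on
$\bN$, is by $\Omega_r$. Let $r'$ be $r$ followed by this tree, let $\bN'$ be
its last model, and let $j\colon\bN\to\bN'$ be the iteration map. The last copy
map is an elementary $\rho\colon R\to N'$, and on $M_1$ we have
\begin{equation}\label{square}
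\rho\circ j_\itW=j\circ\sigma\circ k.
\end{equation}
Let $\alpha=j(\sigma(\kappa_0))$. Using Lemma \ref{commute}, we define
$\sigma'\colon M_2\to N'$ by
\[ \sigma'\big(k(g)(\kappa_0)\big)=\rho(\tau(g))(\alpha). \]

\begin{claim}\label{c1}
$\sigma'$ is well defined and elementary.
\end{claim}

\begin{proof}
Let $\varphi$ be a formula, and let $g_1,\dots,g_p\in M_1$ be functions with
domain $\kappa_0$. Put
\[ A=\{\beta<\kappa_0\mid M_1\models\varphi(g_1(\beta),\dots,g_p(\beta))\}. \]
Then $A\in M_1|\delta^-$, so $\tau(A)=A=j_\itW(A)$. By (\ref{square}),
$\rho(\tau(A))=j(\sigma(k(A)))$. Since $\kappa_0<k(\kappa_0)$, we have
$\alpha<\rho(\tau(\kappa_0))$, and
\begin{align*}
M_2\models\varphi\big(k(g_1)(\kappa_0),\dots,k(g_p)(\kappa_0)\big)
 &\iff \kappa_0\in k(A)\\
 &\iff \alpha\in\rho(\tau(A))\\
 &\iff N'\models\varphi\big(\rho(\tau(g_1))(\alpha),\dots,
   \rho(\tau(g_p))(\alpha)\big).\qedhere
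\end{align*}
\end{proof}

\begin{claim}\label{c2}
$\sigma'$ agrees with $j\circ\sigma$ on $M_2|k(\delta^-)$.
\end{claim}

\begin{proof}
Let $y\in M_2|k(\delta^-)$. We can write $y=k(g)(\kappa_0)$, where $g$ takes its
values in $M_1|\delta^-$. Both $\tau$ and $j_\itW$ fix $\kappa_0$ and every
element of $M_1|\delta^-$, so $\tau(g)=g=j_\itW(g)$. By (\ref{square}),
\[ \sigma'(y)=j(\sigma(k(g)))\big(j(\sigma(\kappa_0))\big)=j(\sigma(y)).
\qedhere \]
\end{proof}

By (\ref{order}), $i_1$ maps $(M_1|\delta)\cup\{\delta\}$ into
$M_2|k(\delta^-)$. So the two claims show that $(r',j\circ h,\sigma')$ is a
realization. Taking $g$ to be constant with value $\zeta$, we get
\[ \sigma'(k(\zeta))=\rho(\tau(\zeta))<\rho(j_\itW(\zeta))
   =j(\sigma(k(\zeta))). \]
So this realization improves $(r,h,\sigma)$, a contradiction.
\end{proof}

\begin{lemma}\label{exists}
There is a minimal realization $(r,h,\sigma)$ such that $\Omega_r^\sigma$ has
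strong hull condensation.
\end{lemma}

\begin{proof}
The triple $(\langle D_0,D_1\rangle,i_1,\id)$ is a realization. An infinite
sequence of successive improvements would give a countable stack by $\Omega$
whose direct limit is illfounded. So there is a minimal realization
$(r_0,h_0,\sigma_0)$. Let $\bN$ be the last model of $r_0$.

Apply Theorem \ref{wdjthm} to $\bN$ and $\Omega_{r_0}$, using an enumeration
with $e_0=\sigma_0(k(\zeta))$. By Lemma \ref{basic}(a) and Remark
\ref{wdjremark}, we get an extension $r$ of $r_0$ whose last model $\bN'$ is an
iterate, and a near $0$-embedding $\pi\colon\bN\to\bN'$, such that
$\Omega_r^\pi$ has strong hull condensation and
\[ \pi(e_0)\le j(e_0), \]
where $j\colon\bN\to\bN'$ is the iteration map.

Let $h=\pi\circ h_0$ and $\sigma=\pi\circ\sigma_0$. Then $(r,h,\sigma)$ is a
realization. By the displayed inequality, any improvement of it would improve
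$(r_0,h_0,\sigma_0)$. So it is minimal. Finally, $\Omega_r^\sigma$ is the
pullback under $\sigma_0$ of the strategy for $N$ induced by $\Omega_r^\pi$. It
has strong hull condensation by Lemma \ref{basic}(b) and Corollary
\ref{pullback}(b).
\end{proof}

\begin{theorem}\label{twist}
Assume $(\ast)$. There are a strategy $\Gamma$ for $M_2$ with strong hull
condensation, and a countable tree $\itU$ on $M_1$ of limit length, such that
\begin{itemize}
\item[(a)] $\lh(E_0^\itU)>\lh(D_1)$,
\item[(b)] $\itU$ is by both $\Gamma^{i_1}$ and $\Gamma^k$, and
\item[(c)] $\Gamma^{i_1}(\itU)\neq\Gamma^k(\itU)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma=\Omega_r^\sigma$, for a realization as in Lemma \ref{exists}. By
Lemmas \ref{lower} and \ref{upper}, $\itW$ is by $\Gamma^{i_1}$ and is not by
$\Gamma^k$. Let $\itU=\itW\restrict\gamma$, where $\gamma$ is the first limit
stage at which $\itW$ departs from $\Gamma^k$. Clause (a) holds because $\itW$
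is in the window.
\end{proof}

\section{Separating the condensation properties}

Let $\Gamma$ and $\itU$ be as in Theorem \ref{twist}, and put
\[ b=\Gamma^{i_1}(\itU),\qquad c=\Gamma^k(\itU). \]

\begin{theorem}\label{main}
Assume $(\ast)$. Then there are a countable premouse and a
$(0,\omega_1+1)$-strategy for it that has inflation condensation and hull
condensation, but does not have strong hull condensation.
\end{theorem}

\begin{proof}
The premouse is $M_0$, and the strategy is the splice $\Sigma=\Gamma^\flat$,
formed with $n=2$. It has the first two properties by Theorem \ref{splice}. Let
\[ \itS=\langle D_0\rangle\conc\itU\conc c. \]
By Theorem \ref{twist}(a), $m(\itS)=1$. So $\Sigma$ treats $\itU$ according to
$\Gamma^{i_1}$, and chooses $b$ at the last stage. As $b\ne c$, the tree $\itS$
is not by $\Sigma$.

By the definition of $k$, we have
$i_0\itS=\langle D_1\rangle\conc k(\itU\conc c)$. Let
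\[ \itX=\langle D_0\rangle\conc i_0\itS
       =\langle D_0,D_1\rangle\conc k(\itU\conc c). \]
Then $m(\itX)=2$, and $k(\itU\conc c)$ is by $\Gamma$. So $\itX$ is by $\Sigma$.
But there is a tree embedding of $\itS$ into $\itX$, by Lemma \ref{shift}.
\end{proof}

Since $\Sigma$ has inflation condensation, the main theorem of \cite{farmer}
extends it to a strategy $\Sigma^{\mathrm{st}}$ for stacks. Such a strategy is
\textit{normally pullback consistent} only if, for each non-dropping iteration,
the pullback of the tail strategy under the iteration map agrees with $\Sigma$
on normal trees.

\begin{corollary}
For $\Sigma$ as above, $\Sigma^{\mathrm{st}}$ is not normally pullback
consistent.
\end{corollary}

\begin{proof}
The stack consisting of $\langle D_0\rangle$ followed by $i_0\itS$ is already
normal, and its normalization is $\itX$. So $i_0\itS$ is by the tail of
$\Sigma^{\mathrm{st}}$ after $\langle D_0\rangle$. Thus $\itS$ is by the
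pullback of this tail under the iteration map $i_0$, and $\itS$ is not by
$\Sigma$.
\end{proof}

The same pair of branches separates the two weaker properties.

\begin{theorem}
Assume $(\ast)$. Then there is a strategy for $M_1$ that has hull condensation
but does not have inflation condensation.
\end{theorem}

\begin{proof}
By Corollary \ref{pullback}(b), both $\Gamma^{i_1}$ and $\Gamma^k$ have strong
hull condensation. Let $\Lambda$ follow $\Gamma^k$ on trees whose first extender
is $D_1$, and $\Gamma^{i_1}$ on all other trees. If there is a hull embedding
from one tree into another, then the two trees have the same first extender. So
$\Lambda$ has hull condensation.

The tree $\itU\conc b$ is by $\Lambda$. Let
$\itX=\langle D_1\rangle\conc i_1\itU$. We show by induction on limit ordinals
$\gamma\le\lh(\itU)$ that $\itX\restrict\gamma$ is by $\Gamma^k$, and that
$\Gamma^k(\itX\restrict\gamma)$ is the copy of $\Gamma^k(\itU\restrict\gamma)$.
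Indeed, $\Gamma^k(\itX\restrict\gamma)$ is the copy of some cofinal branch $d$
of $\itU\restrict\gamma$. By Lemma \ref{shift} and strong hull condensation,
$(\itU\restrict\gamma)\conc d$ is by $\Gamma^k$. If $\gamma<\lh(\itU)$, then
$d=[0,\gamma)_\itU$ by Theorem \ref{twist}(b), and the induction continues.

So $\itX$ is by $\Lambda$, and $\Lambda(\itX)$ is the copy of $c$. Moreover,
$\itX$ is an inflation of $\itU$: its first extender is shorter than
$E_0^\itU$, and all the others are copies. Here $f(0)=0$ and $f(1+\xi)=\xi$.
Thus $f``\Lambda(\itX)=c$, whereas $\Lambda(\itU)=b$.
\end{proof}

\begin{remark}
We needed $\kappa_0$ many Woodin cardinals so that $\kappa_0$ and $\kappa_1$
would index different ones. We do not know whether there is an example with a
single Woodin cardinal. Also, the tail of our $\Sigma$ after
$\langle D_0,D_1\rangle$ agrees with $\Gamma$ on normal continuations. We do not
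know whether there is a strategy with inflation condensation none of whose tails
has strong hull condensation.
\end{remark}

\begin{thebibliography}{9}

\bibitem{wdj} I.~Neeman and J.~Steel, \textit{A weak Dodd-Jensen lemma},
J. Symbolic Logic 64 (1999), 1285--1294.

\bibitem{sargsyan} G.~Sargsyan, \textit{Hod mice and the mouse set conjecture},
Mem. Amer. Math. Soc. 236 (2015), no.~1111.

\bibitem{sile} R.~Schindler and J.~Steel, \textit{The self-iterability of
$L[E]$}, J. Symbolic Logic 74 (2009), 751--779.

\bibitem{farmer} F.~Schlutzenberg, \textit{Iterability for (transfinite)
stacks}, J. Math. Log. 21 (2021), no.~2, 2150008. arXiv:1811.03880.

\bibitem{fullnorm} B.~Siskind and J.~Steel, \textit{Full normalization for mouse
pairs}, arXiv preprint, 2022.

\bibitem{outline} J.~Steel, \textit{An outline of inner model theory}, in
Handbook of Set Theory, Springer, 2010, 1595--1684.

\bibitem{nitcis} J.~Steel, \textit{A comparison process for mouse pairs},
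Lecture Notes in Logic 51, Cambridge University Press, 2022.

\bibitem{zeman} M.~Zeman, \textit{Inner models and large cardinals},
de Gruyter, 2002.

\end{thebibliography}

\end{document}
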